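\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osupp}{\operatorname{osupp}}
\newcommand{\clspan}{\operatorname{\overline{span}}}

\begin{document}

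\title[Comparison for Topological Quivers]{Comparison and Dimension Growth for Topological Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muhly and Tomforde proved that the $C^*$-algebra of a topological quiver $\Q$ is simple if and only if $\Q$ is minimal and satisfies Condition~(L). We prove a quantitative form of their theorem. Under the same hypotheses, the radius of comparison of $C^*(\Q)$ is at most half the dimension growth of $\Q$, a number that weighs the local dimension at a vertex against the number of paths ending there. The vertex space may be infinite dimensional, the range map need not be a local homeomorphism, and the constant $1/2$ is optimal. Consequently a simple quiver algebra with zero dimension growth is elementary or $\JS$-stable. Dimension may be computed modulo certain thin sets of vertices, and for quivers with small boundaries this gives a necessary and sufficient condition for $\JS$-stability.
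\end{abstract}

\maketitle

\section{Introduction}

A topological quiver is a directed graph whose vertices and edges form locally compact spaces, and whose range map is open and carries a continuous family of measures on its fibers. The associated $C^*$-algebras include graph algebras, crossed products by homeomorphisms, algebras of branched coverings and, up to Morita equivalence, many approximately homogeneous algebras. Their general theory is due to Muhly and Tomforde \cite{MT}. It culminates in the theorem that $C^*(\Q)$ is simple exactly when $\Q$ is minimal and satisfies Condition~(L) \cite[Theorem~10.2]{MT}. Carlsen, Kwa\'sniewski and Ortega \cite{CKO} later extended the uniqueness and simplicity theorems to a wider class of correspondences.

Simplicity is a statement about comparison of positive elements. It says that finitely many copies of any nonzero positive element dominate any cut-down $(a-\epsilon)_+$. It does not say when one copy is enough. That question is measured by the radius of comparison of Toms \cite{To1}, and the algebras within reach of classification by $K$-theory and traces have radius zero. The examples of Villadsen \cite{Vi1} and of Giol and Kerr \cite{GK} show that a simple quiver algebra can have positive radius.

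Most of what is known concerns two opposite kinds of quiver. In the first kind every path escapes to infinity through a sequence of levels, and the algebra is an inductive limit of subhomogeneous algebras. For such limits Toms bounded the radius of comparison by half the ratio of dimension to rank \cite{To2}, slow dimension growth implies absorption of the Jiang-Su algebra $\JS$ \cite{To3, Win}, and Niu refined the bound for diagonal connecting maps \cite{Ni1}. The second kind is a minimal homeomorphism, where every path is recurrent. Here $\JS$-stability was proved by Toms and Winter in finite dimension \cite{TW} and by Elliott and Niu for systems with small boundaries \cite{EN}, and Niu bounded the radius of comparison by half the mean dimension \cite{Ni2}. There are also results over finite dimensional spaces for locally injective surjections \cite{CT} and for twisted homeomorphisms and partial homeomorphisms \cite{AAF, Ket}, as well as Katsura's sufficient condition for pure infiniteness \cite{Ka2}. A general quiver mixes escape with recurrence. It may also have singular vertices and uncountable fibers, and it comes with no \'etale groupoid.

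The purpose of this paper is to give one estimate for all minimal quivers satisfying Condition~(L). Fix a nonempty precompact open set $U$ of vertices, and let $N(v)$ be the number of paths that start in $U$ and end at $v$. Let $\dim_v E^0$ be the local covering dimension of the vertex space at $v$. We define the \emph{dimension growth} of $\Q$ by
$$\dg(\Q,U) := \sup_{x}\ \inf_{v \text{ on } x}\ \frac{\dim_v E^0}{N(v)},$$
where $x$ runs over the infinite paths and the singular vertices. If $u \in C_c(E^0)_+$ and $u \geq 1$ on $U$, then our main result, Theorem~\ref{main}, states that
\begin{equation} \label{intro-bound}
\rc(C^*(\Q),u) \leq \tfrac12 \dg(\Q,U).
\end{equation}
The constant $1/2$ cannot be lowered (Example~\ref{ex-sharp}). Combined with the recent theorem that strict comparison implies $\JS$-stability \cite{OAI} (see also \cite{EHS}), the estimate shows that $C^*(\Q)$ has nuclear dimension at most one whenever the dimension growth vanishes (Corollary~\ref{cor-Z}). The coefficient algebra $C_0(E^0)$ may well have infinite nuclear dimension. The proof of \eqref{intro-bound} itself does not use \cite{OAI}.

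We prove slightly more: before computing dimensions one may delete countably many \emph{thin} sets of vertices (Definition~\ref{def-thin}). In this form the theorem also contains that of Elliott and Niu. Moreover, when $E^0$ has a basis whose boundaries are null for all traces, vanishing of the modified dimension growth is necessary as well as sufficient for $\JS$-stability (Corollary~\ref{cor-iff}). Unlike the case of a homeomorphism, such a basis is not enough by itself (Example~\ref{ex-null}).

We do not obtain a formula for the radius of comparison. The inequality \eqref{intro-bound} can be strict, and it does not recover Niu's mean dimension bounds. Without small boundaries our condition for $\JS$-stability is only claimed to be sufficient.

Two earlier ideas shape the proof. Passing to a subalgebra by cutting orbits goes back to Putnam \cite{Put}, and transferring comparison from such a subalgebra goes back to Phillips \cite{Phi}. We cut edges rather than vertices, and we use positivity of functions on path spaces to make the cost of the cut independent of dimension. The resulting subalgebras are type~I but need not be subhomogeneous. Our comparison theorem for them is modeled on those of Toms \cite{To2} and of Robert and Tikuisis \cite{RT}, although the proof is by general position.

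In \S\ref{sec-prelim} we collect what we need about Cuntz comparison and quivers, and in \S\ref{sec-growth} we define dimension growth. The cutting is done in \S\ref{sec-cut}, and comparison in the subalgebras is established in \S\ref{sec-acyclic}. The main theorem and its corollaries are proved in \S\ref{sec-main}. The two examples occupy \S\ref{sec-ex}.

\medskip

\noindent \textbf{Notation and Conventions:} We use the conventions of \cite{MT} and the numbering of its arXiv version. In particular all spaces are second countable, and $\osupp f = \{x : f(x) \neq 0\}$. A vertex is a path of length zero. Dimension means covering dimension, and ranks take values in $\{0,1,\ldots,\infty\}$. A $C^*$-algebra is \emph{elementary} if it is isomorphic to the compact operators on some Hilbert space. Scalars in formulas refer to an adjoined unit.

\section{Preliminaries} \label{sec-prelim}

\subsection{Cuntz comparison}

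For $a,b \in (B \otimes \K)_+$ we write $a \precsim b$ if $a$ is a limit of elements $y^*by$, and we write $[a]$ for the class of $a$ in the Cuntz semigroup $\Cu(B)$. Recall that $[a] = \sup_\epsilon [(a-\epsilon)_+]$. If $a \precsim b$ and $\epsilon>0$, then $(a-\epsilon)_+ \precsim (b-\eta)_+$ for some $\eta > 0$. For an arbitrary matrix $x$ over $B$ we put $[x] := [x^*x]$. This behaves like a rank:
\begin{equation} \label{rank-rules}
[x+y] \leq [x]+[y], \qquad [x^*]=[x], \qquad [xy] \leq [x], \qquad [xy] \leq [y].
\end{equation}
If $x \leq y$ are self-adjoint, then $x_+^3 \leq x_+y_+x_+$. Hence for self-adjoint elements
\begin{equation} \label{plus-rules}
x \leq y \ \Longrightarrow \ [x_+] \leq [y_+], \qquad \text{and} \qquad [x_+] \leq [y_+] + [x-y] \ \text{ always.}
\end{equation}

\begin{definition}
Let $B$ be simple and let $0 \neq u \in B_+$. The \emph{radius of comparison} $\rc(B,u)$ is the infimum of the numbers $\varrho > 0$ with the following property: if $x,y \in \Cu(B)$ and $k,l$ are positive integers with $l/k > \varrho$, then
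$$(k+1)x + l[u] \leq ky \quad \Longrightarrow \quad x \leq y.$$
\end{definition}

This is the algebraic definition of \cite[\S3.2]{BRT}. If $B$ is stably finite and $u$ is a projection, it agrees with the radius of comparison of $uBu$ defined in \cite{To1}. The semigroup $\Cu(B)$ is \emph{almost unperforated} if $(k+1)x \leq ky$ implies $x \leq y$.

The next lemma is a standard use of Glimm's halving lemma (cf.~\cite{Phi}).

\begin{lemma} \label{glimm}
Let $B$ be simple and nonelementary, let $0 \neq b \in (B \otimes \K)_+$, and let $n \geq 1$. Then there are positive elements $b_1$ and $w \neq 0$ with
$$n[w] \leq [b], \qquad [b_1]+[w] \leq [b], \qquad n[b] \leq (n+1)[b_1].$$
\end{lemma}

\begin{proof}
By \cite[Proposition~4.10]{KR} the hereditary subalgebra generated by $b$ contains orthogonal, Cuntz equivalent, positive elements $w_0,\ldots,w_n$ of norm one. Put $e := \min(2w_0,1)$, $w := (w_0-1/2)_+$ and $b_1 := (1-e)b(1-e)$. Then $w$ and $b_1$ are orthogonal elements of that subalgebra, and the first two inequalities follow. From $b^{1/2} = b^{1/2}(1-e)+b^{1/2}e$ we get $[b] \leq [b_1]+[w_0]$. For $i \geq 1$ the element $w_i = (1-e)w_i(1-e)$ lies in the hereditary subalgebra generated by $b_1$. So $n[w_0] \leq [b_1]$, which gives the third inequality.
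\end{proof}

\subsection{Topological quivers}

Let $\Q = (E^0,E^1,r,s,\lambda)$ be a topological quiver. Thus $r,s : E^1 \to E^0$ are continuous, $r$ is open, and $\{\lambda_v\}$ is a continuous family of Radon measures with $\supp \lambda_v = r^{-1}(v)$. We write $A := C_0(E^0)$ and $B := C^*(\Q)$, and we regard $A$ and the correspondence $X$ of $\Q$ as subsets of $B$.

Let $E^n$ be the space of paths $\alpha_1 \ldots \alpha_n$, where $r(\alpha_i)=s(\alpha_{i+1})$. The range map of $E^n$ is open, and its fibers carry measures $\lambda^n_v$ of full support. The closed span $X^n$ of $n$-fold products from $X$ contains $C_c(E^n)$ as a dense subspace, with $X^0=A$, and $B = \clspan \bigcup_{n,m} X^nX^{m*}$. For $\xi \in C_c(E^n)$ and $\eta \in C_c(E^m)$ with $n \leq m$, the product $\xi^*\eta$ belongs to $C_c(E^{m-n})$ and
\begin{equation} \label{product}
(\xi^*\eta)(\alpha) = \int \overline{\xi(\beta)}\, \eta(\beta\alpha) \, d\lambda^n_{s(\alpha)}(\beta).
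\end{equation}
See \cite[\S6]{MT} for these facts. We use two properties of the open set $E^0_{\mathrm{reg}}$ of regular vertices. Each of its points has a compact neighborhood whose preimage under $s$ is compact, and $C_0(E^0_{\mathrm{reg}}) \subseteq \clspan XX^*$. The other vertices are \emph{singular}.

A set $H \subseteq E^0$ is \emph{hereditary} if $r(s^{-1}(H)) \subseteq H$. It is \emph{saturated} if it also contains each regular $v$ with $r(s^{-1}(v)) \subseteq H$. The quiver is \emph{minimal} if it has no saturated hereditary open sets besides $\emptyset$ and $E^0$. Condition~(L) says that the base points of loops without exits form a set with empty interior.

From here to the end of \S\ref{sec-acyclic} we assume that $\Q$ is minimal and satisfies Condition~(L), so that $B$ is simple, and that $B$ is nonelementary.

\begin{lemma} \label{meets}
A nonempty hereditary open set contains every singular vertex and meets every infinite path.
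\end{lemma}

\begin{proof}
Let $x$ be a singular vertex or an infinite path, and let $H$ be the set of vertices from which no path leads to a vertex of $x$. Then $H$ is hereditary. A regular vertex outside $H$ is joined to $x$ by a path of positive length, so $H$ is saturated. By \cite[Lemma~9.7]{MT} the interior of $H$ is saturated and hereditary. It misses $x$, so it is empty. But any hereditary set that misses $x$ is contained in $H$.
\end{proof}

\begin{lemma} \label{support}
For every nonzero $w \in (B\otimes\K)_+$ and every $n \geq 1$ there is a nonzero $u_0 \in A_+$ with $n[u_0] \leq [w]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{glimm} we may take $n=1$, and by passing to a diagonal entry we may take $w \in B$. The quiver has no sinks. Indeed, if $0 \neq f \in A_+$ and $fX=0$, then $\overline{fBf}$ is commutative and simple, and $B$ would be elementary.

Let $\Psi$ be the faithful expectation obtained by averaging the gauge action, and put $\epsilon := \|\Psi(w)\|/8$. Choose a positive $x$ in the linear span of the spaces $X^nX^{m*}$ with $\|x-w\|<\epsilon$. By \cite[Proposition~6.14]{MT} there are a contraction $y \in B$ and $f \in A$ with $\|f\| = \|\Psi(x)\| > 7\epsilon$ and $\|y^*xy-f\|<\epsilon$. Then $\|y^*wy\|>5\epsilon$ and $\|y^*wy - \operatorname{Re} f\| < 2\epsilon$. So $u_0 := (\operatorname{Re} f-2\epsilon)_+$ is nonzero, and $u_0 \precsim w$ by \eqref{plus-rules}.
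\end{proof}

\section{The Dimension Growth of a Topological Quiver} \label{sec-growth}

We now define the invariant in the general form in which we shall use it. A reader interested only in \eqref{intro-bound} may take $Z = \emptyset$ throughout.

\begin{definition} \label{def-thin}
A compact set $C \subseteq E^0$ is \emph{thin} if for every nonzero $w \in A_+$ there is $f \in A_+$ with $C \subseteq \osupp f$ and $f \precsim w$ in $B$. A countable union of thin sets is \emph{negligible}.
\end{definition}

By Lemma~\ref{support} we may allow any nonzero $w \in (B \otimes \K)_+$ in this definition. A test for thinness in terms of paths is given in Remark~\ref{thin-test}.

\begin{lemma} \label{thin-union}
Every compact subset of a negligible set is thin.
\end{lemma}

\begin{proof}
Let $C \subseteq \bigcup_i C_i$ be compact, with each $C_i$ thin, and let $w \neq 0$. Repeated use of Lemma~\ref{glimm} gives nonzero $w_i$ with $[w_1]+\cdots+[w_n] \leq [w]$ for all $n$. Choose $f_i \precsim w_i$ in $A_+$ with $C_i \subseteq \osupp f_i$. Some finite sum of the $f_i$ is positive on $C$.
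\end{proof}

\begin{definition} \label{def-dg}
Let $U \subseteq E^0$ be nonempty, open and precompact, and let $Z$ be negligible. For $v \in E^0$, let $N(v) \in \{0,1,\ldots,\infty\}$ be the number of finite paths $\alpha$ with $s(\alpha) \in U$ and $r(\alpha)=v$. Let $\delta(v) \in \{0,1,\ldots,\infty\}$ be the least $d$ such that $\dim (V \setminus Z) \leq d$ for some neighborhood $V$ of $v$. The \emph{dimension growth of $\Q$ modulo $Z$} is
$$\dg_Z(\Q,U) := \sup_x \ \inf_{v \text{ on } x} \ \frac{\delta(v)}{N(v)},$$
where $x$ runs over the singular vertices and the infinite paths. The quotient is taken to be $\infty$ if $\delta(v)=\infty$ or $N(v)=0$. It is $0$ if $\delta(v)<\infty=N(v)$. We write $\dg$ for $\dg_\emptyset$.
\end{definition}

Clearly $\dg_Z \leq \dg$, and $\dg(\Q,U)$ depends only on $U$, the spaces $E^0, E^1$ and the maps $r,s$. The function $\delta$ is upper semicontinuous. Since the range maps of the path spaces are open, $N$ is lower semicontinuous.

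\begin{lemma} \label{N-large}
The function $N$ is infinite at every singular vertex and tends to infinity along every infinite path.
\end{lemma}

\begin{proof}
The sets $\{N \geq n\}$ are open and hereditary, so by Lemma~\ref{meets} it is enough to show that $N$ is not bounded by an integer. Suppose that $N \leq n$, and let $0 \neq f \in C_0(U)_+$. The Toeplitz algebra of $X$ acts faithfully on the Fock module \cite{Pim}, whose fiber at $v$ is $\bigoplus_k L^2(E^k,\lambda^k_v)$. On each fiber $f$ has rank at most $n$. So $f$ generates a subhomogeneous hereditary subalgebra of the Toeplitz algebra. Its simple quotient $\overline{fBf}$ is then finite dimensional, and $B$ is elementary, a contradiction.
\end{proof}

The next lemma explains why each path needs to visit only one vertex of small dimension.

\begin{lemma} \label{dense}
Let $R$ be an open set that contains every singular vertex and meets every infinite path. Then $B = \clspan \bigcup_{n,m} X^n C_0(R) X^{m*}$.
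\end{lemma}

\begin{proof}
Call this closed span $B_R$. It is an $A$-bimodule, so $A \cap B_R = C_0(V)$ for some open $V \supseteq R$. Since $X^nB_RX^{m*} \subseteq B_R$, it suffices to show that $V=E^0$.

Let $v \notin V$, so that $v$ is regular, and suppose that $r(s^{-1}(v)) \subseteq V$. As $s$ is proper near $v$, there is a neighborhood $V_0 \subseteq E^0_{\mathrm{reg}}$ of $v$ with $r(s^{-1}(V_0)) \subseteq V$. For $f \in C_c(V_0)$ we then have
$$f \in \clspan fXX^* \subseteq \clspan XC_0(V)X^* \subseteq B_R,$$
and so $v \in V$, which is absurd. Thus every vertex outside $V$ emits an edge whose range is outside $V$. If $V \neq E^0$, this produces an infinite path that misses $R$.
\end{proof}

\section{Cutting a Topological Quiver} \label{sec-cut}

Here we show that all long paths in a compact set of edges can be destroyed by removing a part that is small in $\Cu(B)$. No hypothesis on dimension is involved. Throughout the section $u_0 \in A_+$ is nonzero and $U_0 := \osupp u_0$.

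\begin{lemma} \label{prefix}
Let $P$ be an open subset of $\bigsqcup_n E^n$. Suppose that every path in $P$ starts in $U_0$, and that no path in $P$ is a proper initial segment of another. If $f \in A_+$ and $\osupp f \subseteq r(P)$, then $f \precsim u_0$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By compactness there are nonnegative functions $\zeta_n \in C_c(P \cap E^n)$, almost all zero, such that $g := \sum_n \zeta_n^*\zeta_n$ is positive on $\{f \geq \epsilon\}$. One function of each length is enough, because nonnegative functions can be added without cancellation. By \eqref{product} we have $\zeta_n^*\zeta_m = 0$ for $n \neq m$. So $y := \sum_n \zeta_n$ satisfies $y^*y=g$, while $yy^* \in \overline{u_0Bu_0}$. Hence $(f-\epsilon)_+ \precsim g \precsim u_0$.
\end{proof}

\begin{remark} \label{thin-test}
It follows that a compact set $C$ is thin if, for every nonempty open set $U_0$, there is a set $P$ as in Lemma~\ref{prefix} with $C \subseteq r(P)$.
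\end{remark}

Let $R_0$ be the set of ranges of paths that start in $U_0$. It is open and hereditary.

\begin{lemma} \label{height}
For every compact $C \subseteq R_0$ there is $h \in C_c(E^0)_+$ such that
\begin{enumerate}
\item $h \geq 1$ on $C$, and
\item each $v \in \osupp h$ is the range of a path that starts in $U_0$ and whose edges $e$ all satisfy $h(s(e)) \geq h(r(e))+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_{k+1} := r(s^{-1}(U_k))$, and write $C = C_0 \cup \cdots \cup C_L$ with $C_k \subseteq U_k$ compact. Starting at $k=L$ and going down, choose $f_k \in C_c(U_k)$ with $0 \leq f_k \leq 1$ and with $f_k=1$ on an open set $V_k \supseteq C_k$, in such a way that
$$\supp f_{k+1} \subseteq r(s^{-1}(V_k)) \qquad \text{for } k<L.$$
This is possible because the open sets $r(s^{-1}(V))$, with $V$ open and precompact in $U_k$, form a directed cover of $U_{k+1}$.

Let $h := \max_k (L+1-k)f_k$. Then (1) holds. Suppose that $h(v)>0$ and $v \notin U_0$. Then $h(v) = (L+1-k)f_k(v)$ for some $k \geq 1$, and there is an edge $e$ from $V_{k-1}$ to $v$. It satisfies $h(s(e)) \geq L+2-k \geq h(v)+1$. Since $h$ is bounded, repeating this step leads back to $U_0$.
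\end{proof}

\begin{proposition} \label{cut}
Let $K \subseteq E^1$ be compact. There is a continuous function $\chi : E^1 \to [0,1]$ such that
\begin{enumerate}
\item the paths with all edges in $K \cap \osupp \chi$ have bounded length, and
\item $[\xi - \chi\xi] \leq 2[u_0]$ for every $\xi \in C_c(E^1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is a compact set $C \subseteq R_0$ such that the paths with all edges in $K \setminus s^{-1}(C)$ have bounded length. Otherwise, exhausting $R_0$ by the interiors of compact sets and using compactness of $K^{\mathbb{N}}$, we would obtain an infinite path that misses $R_0$. This contradicts Lemma~\ref{meets}. Take $h$ as in Lemma~\ref{height} for this $C$.

Let $p_0,p_1,p_2$ be a partition of unity on $[0,\infty)$ with supports in $[0,\frac14)$, $(0,\frac78)$ and $(\frac34,\infty)$, respectively. Choose a continuous $q : [0,\infty)^2 \to [0,1]$ such that $q(x,y)=1$ when $\frac12 \leq y \leq x-\frac12$, and $q(x,y)=0$ unless $\frac14<y<x-\frac14$. Writing $h_s := h \circ s$ and $h_r := h \circ r$, define
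$$\chi := p_0(h_s) + p_2(h_s)\,q(h_s,h_r).$$

An edge on which $\chi$ is positive satisfies either $h_s<\frac14$ or $\frac14 < h_r < h_s-\frac14$. An edge of the second type cannot be followed by one of the first type. Runs of the first type within $K$ have bounded length because their sources miss $C$. Runs of the second type have length at most $4\|h\|$. This proves (1).

For (2) write $\xi-\chi\xi = c_1+c_2$, where $c_1 := p_1(h_s)\xi$ and $c_2 := p_2(h_s)(1-q(h_s,h_r))\xi$. Then $c_i$ vanishes on the open set $G_i$, where
$$G_1 := \{h_s > \tfrac78\} \qquad \text{and} \qquad G_2 := \{\tfrac12 < h_r < h_s-\tfrac12\}.$$
If $c_1(e) \neq 0$ then $h(s(e))>0$, and if $c_2(e) \neq 0$ then $h(s(e))>\frac34$. In either case Lemma~\ref{height} gives a path from $U_0$ to $s(e)$ with all its edges in $G_i$.

Let $P_i$ be the set of paths $\beta e$ such that $\beta$ starts in $U_0$, all edges of $\beta$ lie in $G_i$, and $c_i(e) \neq 0$. This set is open. No member of $P_i$ is a proper initial segment of another, since the last edge of a member is its only edge outside $G_i$. We have just seen that $r(P_i) \supseteq r(\osupp c_i) = \osupp(c_i^*c_i)$. Thus $[c_i] \leq [u_0]$ by Lemma~\ref{prefix}.
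\end{proof}

\section{Comparison in Acyclic Subalgebras} \label{sec-acyclic}

Let $O \subseteq E^1$ be an open set such that the paths with all edges in $O$, which we call \emph{$O$-paths}, have bounded length. Let $W \subseteq E^0$ be open. We write $Y_n \subseteq X^n$ for the closure of the functions compactly supported on the $O$-paths of length $n$ that end in $W$. Thus $Y_0 = C_0(W)$, and $Y_n=0$ for large $n$. By \eqref{product},
$$AY_n \subseteq Y_n, \qquad Y_nY_m \subseteq Y_{n+m}, \qquad Y_n^*Y_m \subseteq Y_{m-n} \quad (n \leq m).$$
Therefore
$$D = D(O,W) := \clspan \bigcup_{n,m} Y_nY_m^*$$
is a $C^*$-subalgebra of $B$, and it is an ideal in the $C^*$-algebra $D+A$. We extend irreducible representations of $D$ to $D+A$, to its unitization, and to matrices, without change of notation.

The paths used to define $D$ may pass through vertices outside $W$. The point of the next lemma is that these vertices do not appear in the spectrum of $D$.

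\begin{lemma} \label{structure}
There are ideals $D = J_0 \supseteq J_1 \supseteq \cdots \supseteq J_{n_0}=0$, locally closed sets $\Omega_n \subseteq W$, and full Hilbert $C_0(\Omega_n)$-modules $M_n$ with $J_n/J_{n+1} \cong \K(M_n)$. Hence every irreducible representation $\pi$ of $D$ acts on the fiber of some $M_n$ at a vertex $t \in \Omega_n$, which we call the \emph{root} of $\pi$. For $g \in A_+$, the rank of $\pi(g)$ is at least the number of $O$-paths from $\osupp g$ to $t$.
\end{lemma}

\begin{proof}
Let $J_n$ be the ideal generated by the $Y_m$ with $m \geq n$, and use a bar for images in $D/J_{n+1}$. Then $I_0 := \clspan \bar Y_n^*\bar Y_n$ is an ideal in a quotient of $C_0(W)$, so $I_0 = C_0(\Omega_n)$ with $\Omega_n$ locally closed in $W$. For $m \geq 1$ we have $\bar Y_n \bar Y_m=0$, and hence $I_0\bar Y_m = 0$. It follows that $I_0 \bar D I_0 = I_0$. So $M_n := \clspan \bar D I_0$ is a full Hilbert $I_0$-module. The algebra $\K(M_n)$ is the ideal generated by $I_0$, which is $J_n/J_{n+1}$.

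Let $\pi$ be the representation on the fiber at $t$, and let $\omega$ be the unit vector given by any $f \in I_0$ with $f(t)=1$. Then $\pi(g)\omega = g(t)\omega$ for $g \in A$, and $\pi(Y_m^*)\omega=0$ for $m \geq 1$. Given finitely many distinct $O$-paths from $\osupp g$ to $t$, choose bump functions $\zeta_i$ at these paths with small disjoint supports. By \eqref{product} the vectors $\pi(g)\pi(\zeta_i)\omega$ are nonzero and orthogonal.
\end{proof}

\begin{lemma} \label{zeros}
Let $C$ be a compact metric space, and let $Y \subseteq C$ with $\dim Y < n$. Then every continuous map $\varphi : C \to \R^n$ is a uniform limit of continuous maps that have no zero in $Y$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By the separation theorem \cite[Theorem~1.5.13]{Eng} we may choose, in turn, closed sets $L_i$ separating $\{\varphi_i \geq \eta\}$ from $\{\varphi_i \leq -\eta\}$ with $\dim(Y \cap L_1 \cap \cdots \cap L_i) < n-i$. Then $\bigcap_i L_i$ misses $Y$. There is a continuous $\varphi_i'$ with zero set $L_i$ that equals $\varphi_i$ where $|\varphi_i| \geq \eta$ and is bounded by $\eta$ elsewhere.
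\end{proof}

\begin{proposition} \label{acyclic}
Let $Z$ be negligible, and suppose that the function $\delta$ of Definition~\ref{def-dg} is finite on $W$. Let $a,b \in M_p(D)_+$ satisfy
\begin{equation} \label{gap}
\rank \pi(b) \geq \rank \pi(a) + \tfrac12(\delta(t)+1)
\end{equation}
for every irreducible representation $\pi$ of $D$, where $t$ is the root of $\pi$. Then $[a] \leq [b]+[w]$ in $\Cu(B)$ for every nonzero $w \in B_+$.
\end{proposition}

\begin{proof}
Put $\D := M_p(D)$ and $\J_n := M_p(J_n)$, and fix $\epsilon>0$. By a \emph{pair} we mean $(x,y)$ such that $x \in \overline{b\D}$, $y \in \D_+$, and $[y]+[w'] \leq [w]$ in $\Cu(B)$ for some $w' \neq 0$. For a pair we set
$$T(x,y) := x^*x + y + (\epsilon-a)_+,$$
which is a positive element of the unitization of $\D$.

If $T(x,y)$ is invertible, then multiplying on both sides by $(a-\epsilon)_+^{1/2}$ shows that $(a-\epsilon)_+ \precsim x^*x+y$. Hence $[(a-\epsilon)_+] \leq [b]+[w]$, which is what we need. Now $T(0,0)$ is invertible modulo $\J_0$. So it suffices to show that if some $T(x,y)$ is invertible modulo $\J_n$, then some $T(x,y)$ is invertible modulo $\J_{n+1}$.

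We work modulo $\J_{n+1}$. Write $I := \J_n/\J_{n+1} = \K(M)$, where $M := M_n^p$ and $\Omega := \Omega_n$, and let $\pi_t$ be the representation on the fiber of $M$ at $t$. Elements of $\overline{bI}$ lift to $\overline{b\D}$, so we may perturb $x$ by such elements.

\smallskip

\noindent \emph{Kernels:} Let $T \geq 0$ be invertible modulo $I$, and let $\theta>0$ lie below the spectrum of $T$ modulo $I$. Then $(\theta-T)_+ \in I$. List the eigenvalues of $\pi_t((\theta-T)_+)$ in decreasing order, padded with zeros. The $j$th one is a function in $C_0(\Omega)$, and these functions tend uniformly to zero as $j \to \infty$. To see this, approximate by a finite sum $\sum \Theta_{\xi_i,\xi_i}$, whose nonzero eigenvalues are those of a Gram matrix. The same functions depend continuously on $T$ in the uniform norm. Finally, $\dim \ker \pi_t(T) \geq j$ exactly when the $j$th eigenvalue equals $\theta$. We conclude that:
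\begin{itemize}
\item the dimensions of the kernels $\ker \pi_t(T)$ are bounded;
\item for $j \geq 1$ the set $\{t : \dim\ker\pi_t(T) \geq j\}$ is compact, and its containment in a given open set is an open condition on $T$;
\item if all the kernels vanish, then $T$ is invertible.
\end{itemize}

Among the pairs for which $T$ is invertible modulo $I$, choose $(x_0,y)$ so that $m := \max_t \dim\ker\pi_t(T(x_0,y))$ is least. We suppose that $m \geq 1$ and derive a contradiction. Put $c := y+(\epsilon-a)_+$. For $x \in x_0+\overline{bI}$ let
$$S_x := \{t \in \Omega : \dim \ker \pi_t(x^*x+c) \geq m\}.$$

\smallskip

\noindent \emph{Room in the range of $b$:} Fix $t_0 \in S_{x_0}$. Put $\pi := \pi_{t_0}$ and $q := \lceil (\delta(t_0)+1)/2 \rceil$. Let $H$ be the closure of the range of $\pi(b)$, and let $e$ be the projection onto $\ker \pi(c)$. We claim that $H$ has a $q$-dimensional subspace $F$ orthogonal to the range of $\pi(x_0)e$.

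That range is contained in $H$. With $a_1 := (a-\epsilon/2)_+$ we have $e \leq (2/\epsilon)\pi(a_1)$, so $\rank e \leq \rank \pi(a)$. If $e$ has finite rank, the claim therefore follows from \eqref{gap}.

Suppose that $e$ has infinite rank and the claim fails. Since $e\pi(x_0^*x_0)e = e\pi(x_0^*x_0+c)e$ dominates a positive multiple of $e$ modulo the compact operators, $\pi(x_0)e$ has closed range. This range has finite codimension in $H$. Hence $b \leq \kappa\, x_0a_1x_0^*$ in the quotient $\pi(\D)/\pi(I)$, for some constant $\kappa$. This quotient is nonzero because $\pi(a_1)$ is not compact. By Lemma~\ref{structure} it has a finite composition series with liminal factors, so it has an irreducible representation $\rho$ by compact operators. But then $\rank\rho(b) \leq \rank\rho(a_1) < \infty$ and $\rank \rho(a_1) \leq \rank \rho(a)$, contrary to \eqref{gap}. This proves the claim.

\smallskip

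\noindent \emph{A local perturbation:} Lift an orthonormal basis of $F$ to $\eta_1,\ldots,\eta_q \in \overline{bM}$. After multiplying by a function of their Gram matrix, we may assume that the $\eta_i$ are orthonormal near $t_0$ and that $P := \sum_i \Theta_{\eta_i,\eta_i} \leq 1$. Put
$$T_x := x^*(1-P)x+c \leq x^*x+c.$$
This element is invertible modulo $I$. Since $\pi(Px_0)e=0$, the kernel of $\pi(T_{x_0})$ equals that of $\pi(x_0^*x_0+c)$, and so has dimension $m$. Choose $\omega \in M$ such that $\omega(t_0)$ is a unit vector in this kernel.

By continuity of the eigenvalues there are $\theta'>0$, a compact neighborhood $C$ of $t_0$ in $\Omega$, and an open neighborhood $\mathcal N$ of $x_0$ in $x_0+\overline{bI}$ with the following property. For $t \in C$ and $x \in \mathcal N$, the spectrum of $\pi_t(T_x)$ in $[0,2\theta']$ consists of $m$ eigenvalues, counted with multiplicity, all less than $\theta'$. We take $2\theta'$ below the spectrum of $T_{x_0}$ modulo $I$. Let $g$ be a continuous function equal to $1$ on $[0,\theta']$ and to $0$ on $[2\theta',\infty)$, and put $Q_x := g(T_x) \in I$. Then $\pi_t(Q_x)$ is a projection of rank $m$ whose range contains $\ker\pi_t(T_x)$. Consequently
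\begin{equation} \label{kernel}
\ker \pi_t(x^*x+c) = \operatorname{range} \pi_t(Q_x) \qquad \text{for } x \in \mathcal N \text{ and } t \in S_x \cap C.
\end{equation}
Shrinking $C$ and $\mathcal N$, we may assume that the $\eta_i$ are orthonormal on $C$, that $\dim(C \setminus Z)<2q$, and that $Q_x\omega$ vanishes nowhere on $C$ for $x \in \mathcal N$.

We claim that every $x \in \mathcal N$ is a limit of elements $x' \in \mathcal N$ with $S_{x'} \cap C \subseteq Z$. Put $\sigma := Q_x\omega$, and define $\varphi : C \to \C^q$ by $\varphi_i := \langle \eta_i, x\sigma\rangle$. By Lemma~\ref{zeros} there is a map $\varphi'$, as close to $\varphi$ as we like, whose zeros all lie in $Z$. Extend $(\varphi_i'-\varphi_i)/\langle\sigma,\sigma\rangle$ to a function $g_i \in C_0(\Omega)$ of the same norm, and set
$$x' := x + \sum_{i=1}^q \Theta_{\eta_ig_i,\sigma}.$$
Over $C$ we have $\langle\eta_i,x'\sigma\rangle = \varphi_i'$ and $(1-P)x'=(1-P)x$. Thus $Q_{x'}$ and $Q_x$ agree over $C$. If $t \in S_{x'} \cap C$, then \eqref{kernel} gives $(x'\sigma)(t)=0$. So $\varphi'(t)=0$ and $t \in Z$, as claimed.

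\smallskip

\noindent \emph{Lowering $m$:} Cover $S_{x_0}$ by the interiors of finitely many such sets $C_1,\ldots,C_k$, with associated data $\mathcal N_j$ and $\omega_j$. The conditions
$$x \in \bigcap_j \mathcal N_j \qquad \text{and} \qquad S_x \subseteq \bigcup_j \operatorname{Int} C_j$$
are open, and they hold for $x_0$. Choose $w'' \neq 0$ with $[y]+(k+1)[w''] \leq [w]$.

For $j=1,\ldots,k$ in turn, perturb $x$ so that $S_x \cap C_j \subseteq Z$. This compact set is thin by Lemma~\ref{thin-union}. So there is $f_j \in C_0(W)_+$ with $f_j \precsim w''$ and
$$S_x \cap C_j \subseteq \osupp f_j.$$
This too is an open condition on $x$. We make each perturbation small enough to preserve all the open conditions obtained so far.

Let $x$ be the final element. Lift $\omega_j$ to a column $\tilde\omega_j$ over $D$, and put
$$y' := y+\sum_{j=1}^k \tilde\omega_j f_j \tilde\omega_j^*.$$
Then $[y']+[w''] \leq [w]$, so $(x,y')$ is a pair. Also $T(x,y') \geq T(x,y)$. If $t \in S_x$, then $t \in C_j$ and $f_j(t)>0$ for some $j$. The kernel of $\pi_t(T(x,y'))$ is then orthogonal to $\omega_j(t)$. By \eqref{kernel}, the kernel of $\pi_t(T(x,y))$ has dimension $m$ and is not orthogonal to $\omega_j(t)$. Hence every kernel of $T(x,y')$ has dimension less than $m$. This contradicts the choice of $m$.
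\end{proof}

\section{The Radius of Comparison of $C^*$-algebras associated to Topological Quivers} \label{sec-main}

We are ready for the main result.

\begin{theorem} \label{main}
Let $\Q = (E^0,E^1,r,s,\lambda)$ be a minimal topological quiver that satisfies Condition~(L). Let $U \subseteq E^0$ be nonempty, open and precompact, and let $u \in C_c(E^0)_+$ with $u \geq 1$ on $U$. Then the simple $C^*$-algebra $C^*(\Q)$ satisfies
$$\rc(C^*(\Q),u) \ \leq \ \tfrac12 \dg_Z(\Q,U) \ \leq \ \tfrac12 \dg(\Q,U)$$
for every negligible set $Z$.
\end{theorem}

An elementary algebra has radius of comparison zero, so we continue to assume that $B = C^*(\Q)$ is nonelementary. Most of the work is in the following lemma.

\begin{lemma} \label{transfer}
Let $k,l$ be positive integers with $2l/k > \dg_Z(\Q,U)$. If $a,b \in (B\otimes\K)_+$ and $k[a]+l[u] \leq k[b]$, then $[a] \leq [b]+[w]$ for every nonzero $w \in (B \otimes \K)_+$.
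\end{lemma}

\begin{proof}
The set $R := \{v : \delta(v)/N(v) < 2l/k\}$ is open. By hypothesis it contains the singular vertices and meets every infinite path. So by Lemma~\ref{dense} the linear span $B_0$ of the words
\begin{equation} \label{words}
\xi_1 \cdots \xi_n \, g \, \eta_m^* \cdots \eta_1^*, \qquad n,m \geq 0, \quad \xi_i,\eta_j \in C_c(E^1), \quad g \in C_c(R),
\end{equation}
is dense in $B$. Fix $\epsilon \in (0,1/3)$. We shall show that $[(a-4\epsilon)_+] \leq [b]+[w]$.

\smallskip

\noindent \emph{Reduction to finitely many words:} Choose a self-adjoint matrix $a_0$ over $B_0$ with $\|a-a_0\|<\epsilon$, and put $\sigma := (a_0 \otimes 1_k) \oplus (u \otimes 1_l)$. Then $[(\sigma-\epsilon)_+] \leq k[b]$. Hence $[(\sigma-2\epsilon)_+] \leq k[(b-2\eta)_+]$ for some $\eta>0$. Choose a self-adjoint matrix $b_0$ over $B_0$ with $\|b-b_0\|<\eta$, so that
$$(b-2\eta)_+ \precsim (b_0-\eta)_+ \precsim b.$$
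There is a rectangular matrix $y$ over $B$ with
$$\| (\sigma-2\epsilon)_+ - y^*((b_0-\eta)\otimes 1_k)y \| < \epsilon;$$
indeed one can find such a matrix of the form $((b_0-\eta)_+^{1/2} \otimes 1_k)y_0$. After a small perturbation the entries of $y$ lie in $B_0$. Then
$$\Delta := \sigma - 3\epsilon - y^*((b_0-\eta)\otimes 1_k)y \leq 0.$$
Fix expressions for the entries of $a_0$, $b_0$ and $y$ as sums of words \eqref{words}. For $a_0$ and $b_0$ we choose them compatibly with taking adjoints. Let $R_1 \subseteq R$ be a compact set containing the supports of all the functions $g$ that occur.

\smallskip

\noindent \emph{Paths from $U$:} For $v \in R_1$ choose an integer $n_v \leq N(v)$ with $\delta(v) < (2l/k)n_v$. Choose $n_v$ distinct paths from $U$ to $v$, and disjoint precompact open neighborhoods of them that consist of paths starting in $U$. Let $W_v$ be the intersection of the ranges of these neighborhoods with the open set $\{\delta \leq \delta(v)\}$. Finitely many of the sets $W_v$ cover $R_1$. Let $W$ be their union.

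There are then integers $d,L$ and a nonnegative $\xi_0 \in C_c(E^1)$ with the following property. For each $t \in W$ we have $\delta(t)<d$, and $t$ is the range of more than $k\delta(t)/(2l)$ paths that start in $U$, have length at most $L$, and have all their edges in $\osupp \xi_0$. Let $K \subseteq E^1$ be a compact set whose interior contains the supports of $\xi_0$ and of all the $\xi_i$ and $\eta_j$ in our words.

\smallskip

\noindent \emph{The cut:} Let $u_0 \in A_+$ be a nonzero element, to be specified shortly. Take $\chi$ as in Proposition~\ref{cut}. Put $O := \operatorname{Int} K \cap \osupp\chi$ and $D := D(O,W)$. Replacing each $\xi_i$ and $\eta_j$ by $\chi\xi_i$ and $\chi\eta_j$ turns $a_0,b_0,y$ into matrices $a_0',b_0',y'$ over $D$, the first two self-adjoint. Define $\sigma'$ and $\Delta'$ from these by the same formulas as before, leaving $u$ unchanged. Set
$$a' := (a_0'-3\epsilon)_+, \qquad b' := (b_0'-\eta)_+, \qquad z := \Delta'_+,$$
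$$z_1 := \sum_{n=1}^L \big(\xi_0^n-(\chi\xi_0)^n\big)^*\big(\xi_0^n-(\chi\xi_0)^n\big),$$
where the powers are taken in $B$. Then $a'$ and $b'$ are matrices over $D$, $z$ is a matrix over $D+A$, and $z_1 \in A_+$. Since $\Delta \leq 0$, we have $[z] \leq [\Delta'-\Delta]$ by \eqref{plus-rules}.

Now make the replacements one letter at a time, and use \eqref{rank-rules} and Proposition~\ref{cut}(2). This gives
\begin{equation} \label{cost}
[a_0-a_0'] + [b_0-b_0'] + [z] + d[z_1] \leq \kappa[u_0],
\end{equation}
where the integer $\kappa$ depends only on $k,l,d,L$ and the fixed expressions. In particular $\kappa$ does not depend on $u_0$ or $\chi$. By Lemma~\ref{support} we may therefore choose $u_0$ so that $(\kappa+1)[u_0] \leq [w]$.

\smallskip

\noindent \emph{Ranks:} Let $\pi$ be an irreducible representation of $D$ with root $t$. The definition of $\Delta'$ gives $\sigma'-3\epsilon \leq y'^*(b' \otimes 1_k)y'+z$. Applying $\pi$ and taking ranks of positive parts, we obtain
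\begin{equation} \label{ranks}
\rank\pi(a') + \frac lk \rank \pi((u-3\epsilon)_+) \leq \rank\pi(b')+\rank\pi(z).
\end{equation}
Put $b'' := b' \oplus z \oplus (z_1 \otimes 1_d)$. We claim that
\begin{equation} \label{final-gap}
\rank\pi(b'') \geq \rank\pi(a') + \tfrac12(\delta(t)+1).
\end{equation}
If $z_1(t) \neq 0$, then $\rank\pi(z_1) \geq 1$ by Lemma~\ref{structure}. In this case \eqref{final-gap} follows from \eqref{ranks} and $d>\delta(t)$.

Suppose that $z_1(t)=0$. The measures $\lambda^n_t$ have full support, so $\chi=1$ on every edge of every path in $\osupp\xi_0$ that ends at $t$ and has length at most $L$. These paths are therefore $O$-paths. Since $(u-3\epsilon)_+$ is positive on $U$, Lemma~\ref{structure} gives $(l/k)\rank\pi((u-3\epsilon)_+) > \delta(t)/2$. Ranks are integers or infinite, so \eqref{final-gap} again follows from \eqref{ranks}.

\smallskip

\noindent \emph{Conclusion:} Let $e$ be a strictly positive element of $D$. Then $b''^{1/2}(e \otimes 1)b''^{1/2}$ is a matrix over $D$. It is Cuntz below $b''$, and it has the same rank as $b''$ in every irreducible representation of $D$. So Proposition~\ref{acyclic} gives $[a'] \leq [b'']+[u_0]$. By \eqref{plus-rules},
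$$[(a-4\epsilon)_+] \leq [a']+[a_0-a_0'] \qquad \text{and} \qquad [b'] \leq [b]+[b_0-b_0'].$$
Together with \eqref{cost}, these yield $[(a-4\epsilon)_+] \leq [b]+(\kappa+1)[u_0] \leq [b]+[w]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $(k+1)[a]+l[u] \leq k[b]$ and $2l/k>\dg_Z(\Q,U)$. Then $b \neq 0$. Choose $n \geq k$ so large that $k' := k(n+1)$ and $l' := ln$ satisfy $2l'/k' > \dg_Z(\Q,U)$. Take $b_1$ and $w$ as in Lemma~\ref{glimm}. Since $k' \leq n(k+1)$,
$$k'[a]+l'[u] \leq nk[b] \leq k'[b_1].$$
By Lemma~\ref{transfer}, $[a] \leq [b_1]+[w] \leq [b]$.
\end{proof}

For the corollaries we use the following theorem \cite[Theorem~1.1 and \S2]{OAI}; see also \cite{EHS}. \emph{A simple, separable, nuclear, nonelementary $C^*$-algebra whose Cuntz semigroup is almost unperforated is $\JS$-stable.} No unit is assumed. The converse is due to R{\o}rdam \cite{Ror}.

\begin{corollary} \label{cor-Z}
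Let $\Q$ be minimal and satisfy Condition~(L). Suppose that one of the following holds.
\begin{enumerate}
\item $\dg_Z(\Q,U)=0$ for some $U$ and some negligible $Z$.
\item $\dim_vE^0<\infty$ at every singular vertex, and for some $U$ the vertices $v_1,v_2,\ldots$ of every infinite path satisfy $\liminf_n \dim_{v_n}E^0/N(v_n)=0$.
\item Some finite dimensional open subset of $E^0$ contains the singular vertices and meets every infinite path.
\end{enumerate}
Then $C^*(\Q)$ is elementary or $\JS$-stable. It has nuclear dimension at most one and satisfies the UCT.
\end{corollary}

\begin{proof}
Assume that $B$ is nonelementary. By Lemma~\ref{N-large}, condition (2) implies (1). Applying (3) to the tails of an infinite path shows in the same way that (3) implies (2). So $\rc(B,u)=0$ for $u$ as in Theorem~\ref{main}.

Let $(k+1)x \leq ky$ in $\Cu(B)$, with $x \neq 0$. Since $B$ is simple and $u$ has compact support, $[u] \leq (n-1)x$ for some $n$. Then $(nk+1)x+[u] \leq nky$, and so $x \leq y$. Thus $\Cu(B)$ is almost unperforated. The algebra $B$ is separable, and it is nuclear and satisfies the UCT by \cite[Corollary~7.4 and Proposition~8.8]{Ka1}. Hence it is $\JS$-stable, and its nuclear dimension is at most one by \cite{CET, CE}.
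\end{proof}

\begin{definition}
Every densely finite lower semicontinuous trace on $C^*(\Q)$ restricts to a Radon measure on $E^0$. A compact set is \emph{null} if all these measures vanish on it. We say that $\Q$ has \emph{small boundaries} if $E^0$ has a basis of precompact open sets with null boundaries.
\end{definition}

For a homeomorphism of a compact space this is the usual small boundary property. It holds for any quiver whose simple $C^*$-algebra has at most countably many extreme rays of traces, since all but countably many of the small spheres about a point are then null.

\begin{corollary} \label{cor-iff}
Let $\Q$ be minimal, satisfy Condition~(L), and have small boundaries. If $C^*(\Q)$ is nonelementary, then the following are equivalent:
\begin{enumerate}
\item $C^*(\Q)$ is $\JS$-stable;
\item every null set is thin;
\item $\dg_Z(\Q,U)=0$ for some $U$ and some negligible $Z$.
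\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{cor-Z} shows that (3) implies (1). If (2) holds, let $Z$ be the union of the null boundaries of a countable basis. Then $Z$ is negligible and $\delta=0$, so (3) follows from Lemma~\ref{N-large}.

Suppose that (1) holds. Let $C$ be null, and let $w \in C_c(E^0)_+$ have norm one. The densely finite lower semicontinuous traces $\tau$ with $\tau(w)=1$ form a compact set, possibly empty, under pointwise convergence on the Pedersen ideal \cite[Proposition~3.4]{TT}. Choose $g_n \in C_c(E^0)$, each equal to $1$ near $C$, that decrease to the characteristic function of $C$. By Dini's theorem there is an $n$ with $\tau(g_n)<1/2$ for all these $\tau$. Take $f \in A_+$ that is positive on $C$ and satisfies $fg_n=f$. The associated dimension functions satisfy $d_\tau(f)<1/2$ and $d_\tau(w) \geq 1$. Since $B$ is simple and exact and $\Cu(B)$ is almost unperforated, $f \precsim w$ by \cite[Remark~4.3 and Proposition~6.2]{ERS}. So $C$ is thin.
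\end{proof}

\begin{remark}
Consider a minimal homeomorphism of an infinite compact metric space. By dynamical comparison \cite{Nar}, a null set can be covered by finitely many open sets that have disjoint translates inside any given nonempty open set. So null sets are thin, and Corollary~\ref{cor-iff} gives the theorem of Elliott and Niu \cite{EN}.
\end{remark}

\section{Examples} \label{sec-ex}

Both of our examples have the following form. The vertex space is a disjoint union of compact manifolds $Y_1,Y_2,\ldots$. Each $Y_{n+1}$ is a product with first factor $Y_n$, and it carries the maximum metric. The edges from $Y_n$ to $Y_{n+1}$ form the space
$$G_n \sqcup (F_n \times Y_{n+1}),$$
and there are no other edges. Here $r : G_n \to Y_{n+1}$ is a finite covering, and each point of $Y_{n+1}$ receives an edge of $G_n$ from its first coordinate. The set $F_n \subseteq Y_n$ is finite and $1/n$-dense, with $|F_n| \geq 2$. On $F_n \times Y_{n+1}$ the maps $s$ and $r$ are the projections. We use counting measures, and we take $U := Y_1$ and $u := 1_{Y_1}$.

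All vertices are regular and there are no loops. A nonempty hereditary open set contains a ball of some fixed radius in $Y_n$ for all large $n$. Hence it meets some $F_n$, and then it contains all later levels. If it is saturated, it also contains the earlier levels. So the quiver is minimal and satisfies Condition~(L).

A vector bundle $V$ over $Y_n$ gives a projection over $A$, and so a class $[V] \in \Cu(B)$. Put $\Phi V := r_*s^*V$, which is a bundle over $Y_{n+1}$. Regularity of the vertices gives $[V]=[\Phi V]$. The corner $1_{Y_n}B1_{Y_n}$ is the closure of the increasing union of the algebras $\K(1_{Y_n}X^j)$. Therefore $[V] \leq [V']$ only if $\Phi^jV$ embeds in $\Phi^jV'$ for some $j$. We write $\theta^i$ for the trivial bundle of rank $i$. Recall that one bundle embeds in another whenever the difference of their ranks is at least half the dimension of the base.

\begin{example}[The constant is optimal] \label{ex-sharp}
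This is Villadsen's construction \cite{Vi1}, with the lower bound computed as in \cite{To1}. Let $Y_1 := S^2$ and $Y_{n+1} := Y_n^{k_n}$. Let $G_n$ consist of $k_n$ copies of $Y_{n+1}$, on which $s$ is given by the coordinate projections. Then $Y_n = (S^2)^{a_n}$ with $a_n = \prod_{i<n}k_i$, and $N$ takes the value $N_n = \prod_{i<n}(k_i+|F_i|)$ on $Y_n$. Choose each $k_n$ so large that $a_n/N_n$ decreases to some $\kappa>0$. Then $\dg(\Q,U)=2\kappa$.

Let $H_n$ be the sum of the Hopf bundles of the $a_n$ factors of $Y_n$. Its top Chern class is nonzero, and $\Phi^{j-n}H_n$ is the sum of $H_j$ and a trivial bundle. So if $\Phi^{j-n}\theta^i$ embeds in $\Phi^{j-n}H_n$, then the complement has rank at least $a_j$. This means that $(a_n-i)N_j/N_n \geq a_j$, which forces $i \leq a_n-\kappa N_n$. Thus for $i := \lfloor a_n-\kappa N_n \rfloor+1$ we have $[\theta^i] \nleq [H_n]$.

On the other hand, $[u] = N_n[\theta^1]$ for the trivial line bundle over $Y_n$, and $(a_n-i)/N_n \geq \kappa-1/N_n$. Let $l/k<\kappa-1/N_n$. After replacing $(k,l)$ by a large multiple, a count of ranks gives $(k+1)[\theta^i]+l[u] \leq k[H_n]$. Hence $\rc(B,u) \geq \kappa$. By Theorem~\ref{main},
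$$\rc(C^*(\Q),u) = \tfrac12\dg(\Q,U) = \kappa.$$
\end{example}

\begin{example}[Null sets need not be thin] \label{ex-null}
We adapt Villadsen's Euler class argument \cite{Vi2} to line bundles that come from double covers. Let $Y_1 := \R P^4$, $Y_{n+1} := Y_n \times \R P^{d_{n+1}}$ and $G_n := Y_n \times S^{d_{n+1}}$, with the obvious maps $s$ and $r$. The integers $d_{n+1}$ are chosen below.

Let $L_n$ be the complexified tautological line bundle of the $n$th projective space. Modulo $2$ its Chern class is $x_n^2$, where $x_n$ generates the mod $2$ cohomology of that space. For a bundle $V$ over $Y_n$ we have
$$\Phi V = (V \otimes L_{n+1}) \oplus V',$$
where $V'$ is pulled back from $Y_n$ and has rank $(1+|F_n|)\rank V$. In particular $\Phi^{n-1}L_1$ contains the line bundle $\ell_n := L_1 \otimes \cdots \otimes L_n$.

Put $V_n := \Phi^{n-1}\theta^2$, and let $e_n$ be the top Chern class of $\ell_n^* \otimes V_n$ modulo $2$. Then $e_1 = x_1^4 \neq 0$. Moreover,
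$$\ell_{n+1}^* \otimes V_{n+1} = (\ell_n^* \otimes V_n) \oplus (L_{n+1}^* \otimes \ell_n^* \otimes V_n').$$
So $e_{n+1}$ is $e_n$ times a monic polynomial in $x_{n+1}$ of degree $2\rank V_n'$. If we take $d_{n+1} := 2\rank V_n'$, then every $e_n$ is nonzero. Hence $\ell_n$ never embeds in $V_n$, and $[L_1] \nleq [\theta^2]$. But $4[L_1] \leq 3[\theta^2]$ by a count of ranks. Thus $C^*(\Q)$ is not $\JS$-stable.

Nevertheless $\Q$ has small boundaries. Let $\mu$ be the measure given by a trace. Then $\mu|_{Y_n}$ is twice the projection of $\mu|_{Y_{n+1}}$ to $Y_n$, plus a point mass of size $\mu(Y_{n+1})$ at each point of $F_n$. The first part carries at most half of the total mass. Iterating, we see that $\mu$ is concentrated on the countable set formed by the sets $F_j$ and their projections. Small balls whose boundaries avoid this set form a basis. By Corollary~\ref{cor-iff} some null set is not thin, and ``thin'' cannot be replaced by ``null'' in Theorem~\ref{main}.
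\end{example}

\end{document}
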